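\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\lso}{L^2_{\overline\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title[Stochastic primitive equations with horizontal viscosity]{A short proof of well-posedness for the stochastic primitive equations with horizontal viscosity and diffusivity}
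\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q35; Secondary: 35Q86, 35R60, 60H15, 76D03}
\keywords{Primitive equations, horizontal viscosity, transport noise, weighted estimates}

\begin{document}

\begin{abstract}
We revisit the theorems of Saal and Slav\'ik on pathwise strong solutions of the 3D stochastic primitive equations with purely horizontal dissipation in a bounded cylinder. Their maximal existence theorem is proved at full strength by showing that the Galerkin approximations are Cauchy in $L^2$. Their global argument rests on a logarithmic Sobolev inequality that is false. We replace it by one weighted $L^q$ estimate, in which advection acts as a damping term. This gives global existence under weaker assumptions on the data, but under two additional conditions on the velocity noise. One is a summability condition. The other is automatic when the lower order part of the noise acts pointwise.
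\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Large-scale motions of the ocean and the atmosphere are commonly modelled by the primitive equations. If viscosity and diffusivity act only horizontally, nothing smooths the solution in the vertical direction, and the main question is whether its vertical derivatives stay finite. Saal and Slav\'ik \cite{SS} studied this question in the presence of transport noise and stated a maximal and a global existence theorem. We give a much shorter proof of the first at full strength. For the second we give a short proof that asks less of the data but more of the noise, so we do not recover that statement in its entire generality. The difference is described after Theorem \ref{thm:global}.

\subsection{Primitive equations with horizontal viscosity and diffusivity}
Let $G\subset\R^2$ be a smooth bounded domain and $M=G\times(-h,0)$, with lateral boundary $\Gamma_l$, top $\Gamma_u$ and bottom $\Gamma_b$. Points of $M$ are written $(x,z)$, and \emph{the operators $\nabla$, $\div$, $\Delta$ act on $x\in G$ only}. For a horizontal velocity $v$ put $v^\perp=(-v_2,v_1)$ and
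\begin{gather*}
\ov v=\frac1h\int_{-h}^0v\,dz,\qquad \tilde v=v-\ov v,\qquad w(v)=-\int_{-h}^z\div v\,dz',\\
b(v,\varphi)=v\cdot\nabla\varphi+w(v)\partial_z\varphi .
\end{gather*}
After the hydrostatic pressure is eliminated, the equations for the velocity and temperature $U=(v,T)$ read
\begin{equation}\label{eq:pe}
\begin{aligned}
dv+\Big[b(v,v)-\nu_v\Delta v+k_0v^\perp+\nabla p-\beta\int_z^0\nabla T\,dz'\Big]dt&=f_v\,dt+\sigma_1(U)\,dW,\\
dT+\big[b(v,T)-\nu_T\Delta T\big]dt&=f_T\,dt+\sigma_2(U)\,dW,\\
\div\ov v=0,\qquad v|_{\Gamma_l}=0,\qquad \partial_nT|_{\Gamma_l}=0,\qquad U(0)&=U_0 .
\end{aligned}
\end{equation}
Here $\nu_v,\nu_T,\beta>0$ and $k_0\ge0$ are constants, and the surface pressure $p$ does not depend on $z$.

\subsection{Previous results -- deterministic}
With full viscosity, global strong solutions were constructed by Cao and Titi \cite{CT}; see \cite{KZ,HK} for no-slip conditions. Cao, Li and Titi \cite{CLT16,CLT17} treated horizontal dissipation in the periodic setting. They use the two-dimensionality of $p$ to prove $\|v\|_{L^q}\le C\sqrt q$ for all large $q$, and conclude with logarithmic Sobolev and Gronwall inequalities. Hussein, Saal and Wrona \cite{HSW} carried this scheme over to the lateral no-slip condition.

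\subsection{Previous results -- stochastic}\label{sec:previous}
With full viscosity, global pathwise solutions were obtained in \cite{DGTZ} for multiplicative noise and in \cite{BS,AHHS} for transport noise. For \eqref{eq:pe}, the only treatment we know is \cite{SS}. All our references to it are to the arXiv version, which we have not compared with the journal text. The local theory there passes through two truncated equations, martingale solutions, uniqueness in $H^1_zL^2_x$ and the Gy\"ongy--Krylov theorem. The global theory replaces the $\sqrt q$ bound by a bound in $L^{132}$ together with the inequality
\begin{equation}\label{eq:false}
\|\varphi\|_{\infty}\le C(1+\|\varphi\|_{132})\log^{1/2}\big(e+\|\nabla\varphi\|_{6}+\|\varphi\|_{6}+\|\partial_z\varphi\|_{2}+\|\varphi\|_{2}\big),
\end{equation}
see \cite[Proposition 4.1 and Lemma 4.11]{SS}. This inequality fails. Rescale a bump function to width $1/n$ and height $n^{1/44}$ around a point of $M$. Its $L^{132}$ norm does not depend on $n$, so the right-hand side is $O(\sqrt{\log n})$, while the left-hand side is $n^{1/44}$. Global existence therefore needs a different argument.

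\subsection{Main results}
The spaces and the assumptions on $\sigma$ are given in Section \ref{sec:pre}. In particular, $\cZ$ consists of the pairs in $H^2_zL^2_x$ with $\partial_zv=0$ and $T=0$ on $\Gamma_b\cup\Gamma_u$, and $\cH=V\cap\cZ$ is the space of initial data used in \cite{SS}.

\begin{theorem}[Maximal existence]\label{thm:max}
Let $\sigma$ satisfy \eqref{eq:sz}--\eqref{eq:slip}. Let $U_0\in L^2(\Omega;\cH)$ be $\cF_0$-measurable, and let $f=(f_v,f_T)$ be progressively measurable with paths in $L^2_{\rm loc}([0,\infty);\cZ)$. Then \eqref{eq:pe} has a unique maximal pathwise solution $(U,\xi,(\tau_N))$. Almost surely $U(s)\in\cH$ for all $s<\xi$, and
\begin{gather}
\label{eq:reg}
\E\Big[\sup_{[0,\tau_N]}\|U\|_{H^2_zL^2_x}^2+\int_0^{\tau_N}\|U\|_{H^2_zH^1_x}^2\,ds\Big]<\infty\quad\text{for all }N\in\N,\\
\label{eq:criterion}
\int_0^\xi\|U\|_{H^1_zL^4_x}^4\,ds=\infty\quad\text{a.s.\ on }\{\xi<\infty\}.
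\end{gather}
\end{theorem}

This contains \cite[Theorem 1.1]{SS}. We show that the Galerkin approximations of the untruncated equation are Cauchy up to stopping times, and read off $\xi$ from their limit. The Cauchy method comes from Glatt-Holtz and Ziane \cite{GZ}. Versions that use a weaker norm, or that reach the blow-up time directly, appear in \cite{GCL,Go}.

\begin{theorem}[Global existence]\label{thm:global}
In the setting of Theorem \ref{thm:max}, let $\sigma_1$ also satisfy \eqref{eq:structure}--\eqref{eq:split}. Then $\xi=\infty$ almost surely.
\end{theorem}

In contrast to \cite[Theorem 1.2]{SS}, we need no $L^{132}$ bounds, no $L^6$ bound on $\partial_zv_0$, no higher moments, no horizontal regularity of $f$ and no structure of $\sigma_2$. On the other hand, \emph{conditions \eqref{eq:psilip} and \eqref{eq:split} are not assumed in \cite{SS}}.
\begin{itemize}
\item Condition \eqref{eq:psilip} asks that the Lipschitz norms of the transport fields be square summable. In \cite{SS} each of them is only required to be finite.
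\item Condition \eqref{eq:split} concerns the lower order terms $h_k(v)$ of the noise. It holds for the example given in \cite{SS}. It also follows from the hypotheses there whenever $h_k$ acts pointwise on $(\ov v,\tilde v)$, see Lemma \ref{lem:pointwise}. It excludes some nonlocal terms, such as $h_1(v)(x,z)=\tilde v(x,-h-z)$.
\end{itemize}
We do not prove global existence without these two conditions. In view of Section \ref{sec:previous}, we know of no valid proof of it.

The idea is that fast fluid cannot stay in a bounded domain for long. Along a particle path without forces,
\[
\frac{d}{dt}\big(|v|-\kappa\,x\cdot v\big)=-\kappa|v|^2,
\]
and for small $\kappa$ the quantity in parentheses is comparable to $|v|$. Estimating its $L^q$ norm, we find that $\int\|v\|_q^{7/3}ds$ is of order $q^{14/15}$. As long as $\|v\|_{H^1_zL^2_x}\le e^q$, this integral controls the growth of $\log\|\partial_zv\|_2$. Since $q^{14/15}=o(q)$, the level $e^q$ is not reached when $q$ is large.

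Relating $q$ to the logarithm of a Sobolev norm is the mechanism of \cite{CLT16}. The weight is modelled on the barrier $x/t$ for the Burgers equation and on the multipliers in kinetic moment lemmas \cite{LP}. We adapt it to the noise by a strongly damped Ornstein--Uhlenbeck process, a device familiar from \cite{Fl}. The pressure bound is a shortened form of the argument in \cite{HK,HSW,SS}. No result of \cite{SS}, and no well-posedness result for the primitive equations, is used.

\subsection{Organization of the paper}
Section \ref{sec:pre} fixes the setting and collects the basic inequalities. Theorem \ref{thm:max} is proved in Section \ref{sec:max} and Theorem \ref{thm:global} in Section \ref{sec:global}. The appendix discusses condition \eqref{eq:split} and is not needed for the proofs.

\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces and notations}
We write $\|\cdot\|_q$ for the norm of $L^q(M)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(M)$. Further, $H^j_zL^p_x=H^j(-h,0;L^p(G))$, and similarly for other mixed spaces. We abbreviate $\cY=H^1_zL^4_x$. For a sequence $g=(g_k)$, $|g|$ is its $\ell^2$ norm. The constants $c,C>0$ are deterministic and may change from line to line.

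We use without comment the embeddings $H^1_zL^p_x\subset L^\infty_zL^p_x$ and
\[
L^2_zH^2_x\cap H^1_zH^1_x\subset L^\infty_zH^{3/2}_x\subset L^\infty(M),
\]
the bound $\|w(v)\|_{L^\infty_zL^p_x}\le C\|\nabla v\|_{L^2_zL^p_x}$, and the two-dimensional Gagliardo--Nirenberg inequality integrated in $z$:
\begin{equation}\label{eq:gn}
\|\varphi\|_{L^2_zL^r_x}\le C\|\varphi\|^{2/r}\big(\|\varphi\|+\|\nabla\varphi\|\big)^{1-2/r},\qquad 2\le r<\infty .
\end{equation}
If $\varphi=0$ on $\Gamma_l$, the term $\|\varphi\|$ in the parentheses can be dropped.

\begin{lemma}\label{lem:aniso}
For $2\le p<\infty$ and $\eps>0$,
\begin{equation}\label{eq:potential}
\int_M|Q||\varphi|^2\le\eps\|\nabla\varphi\|^2+C_{\eps,p}\big(1+\|Q\|_{L^\infty_zL^p_x}^{p/(p-1)}\big)\|\varphi\|^2 .
\end{equation}
Moreover, with $C$ independent of $q\ge26$,
\begin{equation}\label{eq:slice}
\|\varphi\|_{L^\infty_zL^{14}_x}\le C(1+\|\varphi\|_q)\qquad\text{whenever }\|\varphi\|_{H^1_zL^2_x}\le e^q .
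\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:potential}, use H\"older's inequality, then \eqref{eq:gn} with $r=2p/(p-1)$, then Young's inequality. For \eqref{eq:slice} let $r=q/2+1\ge14$. Then
\[
\sup_z\int_G|\varphi|^r\le\frac1h\int_M|\varphi|^{q/2}|\varphi|+r\int_M|\varphi|^{q/2}|\partial_z\varphi|\le Cqe^q\|\varphi\|_q^{q/2}.
\]
Take the $r$-th root and apply H\"older's inequality on $G$.
\end{proof}

\subsection{Functional formulation}
Let $P_G$ be the Helmholtz projection on $G$. Put $Pv=\tilde v+P_G\ov v$ and $\lso=PL^2(M)^2$. On pairs $(v,T)$, the projection $P$ acts on the first entry. Define
\[
H=\lso\times L^2(M),\qquad V=\{U\in H\cap L^2_zH^1_x:\ v|_{\Gamma_l}=0\},
\]
and $A=-P\Delta$ with domain $D(A)=\{U\in V\cap L^2_zH^2_x:\partial_nT|_{\Gamma_l}=0\}$. This is the direct sum of the Stokes operator acting on $\ov v$, the Dirichlet Laplacian acting on $\tilde v$ and the Neumann Laplacian acting on $T$. So $A$ is self-adjoint, $D(A^{1/2})=V$, $\|A^{1/2}U\|=\|\nabla U\|$, and the graph norm of $A$ is equivalent to the norm of $L^2_zH^2_x$. We set
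\begin{align*}
\cZ&=\{U\in H^2_zL^2_x:\ \partial_zv=0,\ T=0\text{ on }\Gamma_b\cup\Gamma_u\},\\
\cH&=V\cap\cZ,\qquad \|U\|_\cH^2=\|U\|^2+\|\nabla U\|^2+\|\partial_z^2U\|^2,\\
\cV&=\cH\cap D(A)\cap H^2_zH^1_x,\qquad\|U\|_\cV^2=\|U\|_\cH^2+\|AU\|^2+\|\nabla\partial_z^2U\|^2 .
\end{align*}
With $A_\nu=\operatorname{diag}(\nu_v,\nu_T)A$, $B(U,U')=Pb(v,U')$ and $F(U)=P(k_0v^\perp-\beta\int_z^0\nabla T\,dz',0)$, system \eqref{eq:pe} becomes
\begin{equation}\label{eq:abstract}
dU+A_\nu U\,dt=\cN(U)\,dt+\sigma(U)\,dW,\qquad \cN(U)=Pf-B(U,U)-F(U).
\end{equation}
The field $(v,w(v))$ is divergence free in $M$ and tangent to $\partial M$. Hence
\begin{equation}\label{eq:cancel}
\int_Mb(v,\varphi)=0,\qquad\langle b(v,\varphi),\varphi\rangle=0\qquad\text{for }U\in D(A)\cap H^1(M),\ \varphi\in H^1(M).
\end{equation}

As in \cite{HSW,SS}, we use a product basis of $H$. For the velocity, take the Stokes eigenfunctions, and the Dirichlet eigenfunctions on $G$ multiplied by $\cos(j\pi z/h)$, $j\ge1$. For the temperature, take the Neumann eigenfunctions on $G$ multiplied by $\sin(j\pi z/h)$, $j\ge1$. This basis diagonalizes both $A$ and $\partial_z^2$. Let $P_n$ be the orthogonal projection onto the span of the finitely many basis functions $e$ with $\|e\|_\cH^2\le n\|e\|^2$. It is also orthogonal in $\cH$, and
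\begin{equation}\label{eq:tail}
\|(1-P_n)U\|\le n^{-1/2}\|U\|_\cH .
\end{equation}
Two integrations by parts in $z$ give
\begin{equation}\label{eq:pairing}
\langle P_nP\varphi,U\rangle_\cH=\langle P\varphi,U+AU\rangle+\langle\partial_z^2\varphi,\partial_z^2U\rangle\qquad\text{for }\varphi\in\cZ,\ U\in P_nH .
\end{equation}

\begin{lemma}\label{lem:B}
For $U,R\in D(A)\cap H^1_zH^1_x$,
\begin{align}
\label{eq:B1}|\langle B(R,U),R\rangle|&\le C\|U\|_\cY\|R\|^{1/2}\|R\|_V^{3/2},\\
\label{eq:B2}\|B(U,U)\|&\le C\|U\|_\cY\|U\|_V^{1/2}\|U\|_{D(A)}^{1/2}.
\end{align}
For $U\in P_nH$, with $C$ independent of $n$,
\[
|\langle P_nB(U,U),U\rangle_\cH|\le C\|U\|_\cY\|U\|_\cH^{1/2}\|U\|_\cV^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $r$ be the velocity component of $R$. After integrating the horizontal advection term by parts,
\[
|\langle B(R,U),R\rangle|\le C\big(\|U\|_{L^\infty_zL^4_x}\|\nabla R\|+\|w(r)\|_{L^\infty_zL^2_x}\|\partial_zU\|_{L^2_zL^4_x}\big)\|R\|_{L^2_zL^4_x}.
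\]
Also $\|b(v,U)\|\le C\|U\|_\cY\|\nabla U\|_{L^2_zL^4_x}$ by H\"older's inequality. Now \eqref{eq:gn} gives \eqref{eq:B1} and \eqref{eq:B2}.

Let $U\in P_nH$. Since $w$, $v_z$ and $T$ vanish on $\Gamma_b\cup\Gamma_u$, we have $b(v,U)\in\cZ$. By \eqref{eq:pairing} and \eqref{eq:B2}, it remains to test
\[
\partial_z^2b(v,U)=b(v,U_{zz})+\big[v_{zz}\cdot\nabla U-2(\div v)U_{zz}\big]+\big[2v_z\cdot\nabla U_z-(\div v_z)U_z\big]
\]
with $U_{zz}$. The first term contributes zero. In the first bracket we integrate by parts in $x$. The total is at most
\[
C\big(\|U\|_{L^\infty_zL^4_x}\|\nabla U_{zz}\|+\|U_z\|_{L^2_zL^4_x}\|\nabla U_z\|_{L^\infty_zL^2_x}\big)\|U_{zz}\|_{L^2_zL^4_x},
\]
and \eqref{eq:gn} finishes the proof.
\end{proof}

\subsection{Assumptions on noise}
Let $(\Omega,\cF,(\cF_t),\PP)$ satisfy the usual conditions, and let $W=\sum_kW^ke_k$ be a cylindrical Wiener process on a separable Hilbert space $\cU$. Norms of $\sigma=(\sigma_1,\sigma_2):V\to L_2(\cU,H)$ are Hilbert--Schmidt norms. Put $\nu=\min(\nu_v,\nu_T)$. We assume that $\sigma$ maps $\cV$ into $L_2(\cU,\cH)$ and that, for some $\eta^2\le\nu/2$ and $\gamma^2\le\nu$,
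\begin{align}
\label{eq:sz}\|\partial_z^j\sigma(U)\|^2&\le C(1+\|U\|_{H^j_zL^2_x}^2)+\eta^2\|\nabla\partial_z^jU\|^2,&&U\in\cV,\ j=0,1,2,\\
\label{eq:sx}\|\nabla\sigma(U)\|^2&\le C(1+\|U\|_V^2)+\eta^2\|AU\|^2,&&U\in\cV,\\
\label{eq:slip}\|\sigma(U)-\sigma(U')\|^2&\le C\|U-U'\|^2+\gamma^2\|\nabla(U-U')\|^2,&&U,U'\in V .
\end{align}

These are among the assumptions of \cite[Section 2.4]{SS}, whose trace bounds give the conditions on $\Gamma_b\cup\Gamma_u$. Smallness of $\eta$ and $\gamma$ is not displayed in the theorems there, but it is required, in a stronger form, in \cite[Lemma 3.1]{SS} and in the uniqueness proof. As in the Galerkin estimates of \cite{SS}, powers of the horizontal Laplacian are understood as powers of $A$. Thus $\sigma_1(U)$ satisfies the lateral boundary condition. This is necessary for solutions in $L^2_tD(A)$ already for the heat equation with additive noise.

For global existence we assume, as in \cite[Section 4]{SS}, that
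\begin{gather}
\label{eq:structure}
\sigma_1(U)e_k=\Psi_k(x)\cdot\nabla\tilde v+\Phi_k(z)\cdot\nabla\ov v+h_k(v)\in\lso,\\
\label{eq:coeff}
\sum_k\|\Psi_k\|_\infty^2\le\eta^2,\quad\sum_k\|\Phi_k\|_\infty^2<\infty,\quad\sum_k\|\nabla h_k(v)\|^2\le C(1+\|\nabla v\|^2).
\end{gather}
Our two additional conditions are
\begin{equation}\label{eq:psilip}
\sum_k\|\nabla\Psi_k\|_\infty^2<\infty
\end{equation}
and, for some matrix fields $\Lambda_k:G\to\R^{2\times2}$ with $\sum_k\|\Lambda_k\|_{W^{1,\infty}}^2<\infty$,
\begin{equation}\label{eq:split}
h_k(v)=\Lambda_kv+r_k(v),\qquad\big\||r(v)|\big\|_{L^\infty_zL^{14}_x}\le C\big(1+\|v\|_{L^2_zL^{14}_x}\big).
\end{equation}
The remainder $r$ may be nonlinear and nonlocal.

\begin{example}
In \cite[Example 2.7]{SS}, $h_k(v)=\zeta_k\ov v+\nu_k\tilde v+\chi_k$ with regular coefficients. The requirement $\div\ov{h_k(v)}=0$ made there forces $\partial_z\nu_k=0$, see the proof of Lemma \ref{lem:pointwise}. So \eqref{eq:split} holds with $\Lambda_k=\nu_kI$ and $r_k(v)=(\zeta_k-\nu_k)\ov v+\chi_k$.
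\end{example}

\subsection{Stochastic preliminaries}
The letter $\cM$ denotes a continuous local martingale that may change from line to line. An inequality between It\^o differentials is an inequality between their drifts.

We use the following case of the variational It\^o formula \cite[Theorem 4.2.5]{LR}, localized by stopping. Let $S\ge0$ be self-adjoint in a separable Hilbert space $K$, and let $du=a\,dt+\Sigma\,dW$ with $u(0)\in D(S^{1/2})$. Suppose that almost surely $u\in L^2_tD(S)$, $a\in L^2_tK$ and $\Sigma\in L^2_tL_2(\cU,D(S^{1/2}))$. Then $u$ is continuous in $D(S^{1/2})$ and
\begin{equation}\label{eq:ito}
d\|S^{1/2}u\|^2=\big(2\langle a,Su\rangle+\|S^{1/2}\Sigma\|^2\big)dt+d\cM .
\end{equation}
We also need a known tail form of the stochastic Gronwall lemma, compare \cite{GZ,AV}.

\begin{lemma}\label{lem:gronwall}
Let $y,D,a_0,a_1\ge0$ be progressively measurable, with $y$ an It\^o process such that $dy+D\,dt\le(a_1y+a_0)\,dt+d\cM$ up to a bounded stopping time $\tau$. Then for all $K,L,R>0$,
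\[
\PP\Big(\sup_{[0,\tau]}y+\int_0^\tau D>R\Big)\le\frac{2e^KL}{R}+\PP\Big(\int_0^\tau a_1>K\Big)+\PP\Big(y(0)+\int_0^\tau a_0>L\Big).
\]
\end{lemma}

\begin{proof}
Let $\tau'$ be the minimum of $\tau$ and the first time $s$ at which $\int_0^sa_1>K$ or $y(0)+\int_0^sa_0>L$. Put $S(s)=L+\int_0^{s\wedge\tau'}\exp(-\int_0^ra_1)\,d\cM(r)$. If $y(0)>L$, then $S\equiv L$. Otherwise the product rule gives $y(s)+\int_0^sD\le e^KS(s)$ for $s\le\tau'$. So $S$ is a nonnegative local martingale, and $\PP(\sup S>r)\le L/r$. Take $r=e^{-K}R/2$, and note that $\tau'=\tau$ outside the last two events.
\end{proof}

The estimate passes to increasing limits of stopping times. In particular, $\sup y+\int D$ is a.s.\ finite on the limiting interval if $\int(a_0+a_1)$ is.

\subsection{Notion of solution}
We use the notion of solution from \cite{SS}.

\begin{definition}\label{def:solution}
A \emph{local pathwise solution} $(U,\tau)$ consists of a stopping time $\tau>0$ and an adapted process $U$ that satisfies $U(0)=U_0$ and \eqref{eq:abstract} in $H$ on $[0,\tau]$, with
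\begin{gather*}
U(\cdot\wedge\tau)\in L^2\big(\Omega;C([0,\infty);H^1(M))\big),\\
\mathbf 1_{[0,\tau]}U\in L^2\big(\Omega;L^2_{\rm loc}([0,\infty);D(A)\cap H^1_zH^1_x)\big).
\end{gather*}
A triple $(U,\xi,(\tau_N))$ is a \emph{maximal pathwise solution} if $\tau_N\uparrow\xi$, each $(U,\tau_N)$ is a local pathwise solution, and
\begin{equation}\label{eq:blowup}
\sup_{[0,\xi)}\|U\|_{H^1(M)}^2+\int_0^\xi\big(\|AU\|^2+\|U\|_{H^1_zH^1_x}^2\big)ds=\infty\quad\text{a.s.\ on }\{\xi<\infty\}.
\end{equation}
It is \emph{global} if $\xi=\infty$ almost surely.
\end{definition}

By \eqref{eq:gn},
\begin{equation}\label{eq:Y}
\|U\|_\cY^4\le C\|U\|_{H^1_zL^2_x}^2\|U\|_{H^1_zH^1_x}^2 .
\end{equation}
So local solutions have paths in $L^4_t\cY$, and \eqref{eq:criterion} implies \eqref{eq:blowup}.

\section{Existence of maximal solutions}\label{sec:max}

\subsection{Galerkin scheme and estimates}
Let $U_n$ solve
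\[
dU_n+A_\nu U_n\,dt=P_n\cN(U_n)\,dt+P_n\sigma(U_n)\,dW,\qquad U_n(0)=P_nU_0,
\]
in $P_nH$. The coefficients are locally Lipschitz. By \eqref{eq:cancel} and the linear growth of $F$ and $\sigma$, the solution does not explode. Define
\begin{gather*}
\ell_n(t)=t+\int_0^t\|f\|_{H^2_zL^2_x}^2\,ds+\|U_n\|_{L^4(0,t;\cY)},\\
\tau_{n,N}=\inf\{t:\ell_n(t)\ge N\}\le N .
\end{gather*}

\begin{lemma}\label{lem:galerkin}
For each $N\in\N$,
\[
\sup_n\E\Big[\sup_{[0,\tau_{n,N}]}\|U_n\|_\cH^2+\int_0^{\tau_{n,N}}\|U_n\|_\cV^2\,ds\Big]<\infty .
\]
\end{lemma}

\begin{proof}
Since $T_n$ vanishes on $\Gamma_b\cup\Gamma_u$, we have $F(U_n)\in\cZ$. So \eqref{eq:pairing} yields
\[
|\langle P_n(Pf-F(U_n)),U_n\rangle_\cH|\le C\big(\|f\|_{H^2_zL^2_x}+\|U_n\|_\cH\big)\|U_n\|_\cV .
\]
It\^o's formula, Lemma \ref{lem:B}, \eqref{eq:sz}, \eqref{eq:sx} and Young's inequality then give
\[
d\|U_n\|_\cH^2+\nu\|U_n\|_\cV^2\,dt\le a\|U_n\|_\cH^2\,dt+C\big(1+\|f\|_{H^2_zL^2_x}^2\big)dt+d\cM,
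\]
with $a=C(1+\|U_n\|_\cY^4)$ and $d\langle\cM\rangle\le C\|U_n\|_\cH^2(1+\|U_n\|_\cV^2)\,dt$.

Up to $\tau_{n,N}$, the time integrals of $a$ and $\|f\|_{H^2_zL^2_x}^2$ are bounded by a constant depending only on $N$. Multiply by $\exp(-\int_0^ta)$, localize and take expectations. This bounds $\E\int\|U_n\|_\cV^2$. By the Burkholder--Davis--Gundy and Young inequalities, the expected supremum of the martingale term is at most $\eps\,\E\sup\|U_n\|_\cH^2+C_\eps\E\int(1+\|U_n\|_\cV^2)$. For small $\eps=\eps(N)$ this bounds $\E\sup\|U_n\|_\cH^2$ as well.
\end{proof}

\subsection{Convergence and uniqueness}
Write
\[
[R]_t=\sup_{[0,t]}\|R\|+\|R\|_{L^2(0,t;V)}+\|R\|_{L^4(0,t;\cY)} .
\]

\begin{lemma}\label{lem:cauchy}
For each $N$, $[U_m-U_n]_{\tau_{m,N}\wedge\tau_{n,N}}\to0$ in probability as $n\to\infty$, uniformly in $m\ge n$. Moreover, any two local pathwise solutions agree as long as both exist.
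\end{lemma}

\begin{proof}
Let $R=U_m-U_n$. We split
\[
P_m\cN(U_m)-P_n\cN(U_n)=P_m\big(\cN(U_m)-\cN(U_n)\big)+(P_m-P_n)\cN(U_n),
\]
and likewise for $\sigma$. By \eqref{eq:cancel}, $\langle B(U_m,U_m)-B(U_n,U_n),R\rangle=\langle B(R,U_n),R\rangle$. Also $(P_m-P_n)R=(1-P_n)U_m$. Hence \eqref{eq:tail}, \eqref{eq:B1} and \eqref{eq:slip} give
\begin{equation}\label{eq:difference}
d\|R\|^2+\frac\nu2\|R\|_V^2\,dt\le C\big(1+\|U_n\|_\cY^4\big)\|R\|^2\,dt+n^{-1/2}a_{n,m}\,dt+d\cM,
\end{equation}
where $a_{n,m}=C\|\cN(U_n)\|\|U_m\|_\cH+C\|\sigma(U_n)\|_{L_2(\cU,\cH)}^2$.

By \eqref{eq:B2} and Lemma \ref{lem:galerkin}, the integral of $a_{n,m}$ up to $\tau_{m,N}\wedge\tau_{n,N}$ is bounded in probability, uniformly in $m,n$. Moreover $\|R(0)\|\le n^{-1/2}\|U_0\|_\cH$. By Lemma \ref{lem:gronwall}, the first two terms of $[R]$ tend to zero in probability. So does the third, because \eqref{eq:Y} and interpolation in $z$ give
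\[
\|R\|_\cY^4\le C\|R\|\,\|R\|_\cH\|R\|_\cV^2 .
\]

The difference of two solutions satisfies \eqref{eq:difference} with $a_{n,m}=0$ and $R(0)=0$. It vanishes by Lemma \ref{lem:gronwall}, on letting $L\to0$ and then $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}
By Lemma \ref{lem:cauchy} and the Borel--Cantelli lemma, there are $n_1<n_2<\dots$ such that almost surely, for all large $j$,
\begin{equation}\label{eq:fast}
[U_{n_{j+1}}-U_{n_j}]_t\le2^{-j}\qquad\text{as long as }\max\{\ell_{n_j}(t),\ell_{n_{j+1}}(t)\}\le j .
\end{equation}
On this time interval $|\ell_{n_{j+1}}-\ell_{n_j}|\le2^{-j}$, and after it both functions are at least $j-1$. So for every $N$ the functions $\ell_{n_j}\wedge N$ converge uniformly on $[0,\infty)$. Therefore $\ell_{n_j}$ converges pointwise to an adapted, nondecreasing, continuous process $\ell$ with values in $[0,\infty]$ and $\ell(0)=0$. Set
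\[
\tau_N=\inf\{t:\ell(t)\ge N\}\in(0,N],\qquad\xi=\lim_{N\to\infty}\tau_N .
\]
Since $\ell(\tau_N)=N$, we have $\tau_N<\tau_{n_j,N+1}$ for large $j$. By \eqref{eq:fast}, $U_{n_j}$ converges a.s.\ in each norm $[\,\cdot\,]_{\tau_N}$ to an adapted process $U$ on $[0,\xi)$. Lemma \ref{lem:galerkin}, weak lower semicontinuity and Fatou's lemma give
\[
\E\Big[\sup_{[0,\tau_N]}\|U\|_\cH^2+\int_0^{\tau_N}\|U\|_\cV^2\,ds\Big]<\infty .
\]
This proves \eqref{eq:reg} and shows that $U$ takes values in $\cH$.

Test the Galerkin equation with a basis function $e$. We have $|\langle B(U,U'),e\rangle|=|\langle b(v,e),U'\rangle|\le C_e\|U\|_V\|U'\|$, and $\sigma$ is Lipschitz on $V$. So all terms converge in probability, and $U$ solves \eqref{eq:abstract}. On $[0,\tau_N]$ the drift lies in $L^2_tH$ by \eqref{eq:B2}, and $\sigma(U)\in L^2_tL_2(\cU,V)$. By \eqref{eq:ito} with $S=A$, the process $U$ is continuous in $V$. By interpolation it is also continuous in $H^1_zL^2_x$. Thus $(U,\tau_N)$ is a local pathwise solution. Finally,
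\[
N=\ell(\tau_N)=\tau_N+\int_0^{\tau_N}\|f\|_{H^2_zL^2_x}^2\,ds+\|U\|_{L^4(0,\tau_N;\cY)}
\]
implies \eqref{eq:criterion}, and hence \eqref{eq:blowup}.

Two maximal solutions agree up to the smaller of their lifetimes by Lemma \ref{lem:cauchy}. By \eqref{eq:blowup}, the lifetimes are equal.\qed

\section{Global existence}\label{sec:global}

Let $(U,\xi)$ be the maximal solution, and assume \eqref{eq:structure}--\eqref{eq:split}. \emph{We may suppose that $v_0\in L^\infty(M)$ almost surely.} Indeed, $\cV\subset L^\infty(M)$. So by Fubini's theorem there are arbitrarily small $t_0>0$ such that $v(t_0)\in L^\infty(M)$ a.s.\ on the event $\{t_0<\xi\}\in\cF_{t_0}$. No moments of the data are used below. We can therefore condition on this event, whose probability tends to one as $t_0\to0$, and start at time $t_0$.

Fix $t_*>0$ and put $\tau=\xi\wedge t_*$. We call a process \emph{integrable} if its integral over $[0,\tau)$ is a.s.\ finite. Lemma \ref{lem:gronwall} is always applied up to $\tau_N\wedge t_*$, followed by $N\to\infty$.

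By \eqref{eq:structure} and \eqref{eq:split}, the velocity solves
\begin{equation}\label{eq:v}
dv+[b(v,v)-\nu_v\Delta v]\,dt=(E-k_0v^\perp)\,dt+\sum_k(\Psi_k\cdot\nabla v+\Lambda_kv+g_k)\,dW^k,
\end{equation}
where, with $E_1=f_v+\beta\int_z^0\nabla T\,dz'$,
\begin{gather*}
E=E_1-\nabla p,\qquad\nabla p=(1-P_G)\,\ov{\big(E_1-k_0v^\perp-b(v,v)+\nu_v\Delta v\big)},\\
g_k=(\Phi_k-\Psi_k)\cdot\nabla\ov v+r_k(v).
\end{gather*}

We first record the chain rule for equations of this form. We write $Q[\zeta]$ for the value of a quadratic form $Q$ at $\zeta$.

\begin{lemma}\label{lem:chain}
Let $\varphi$ be $\R^d$-valued with paths in $C_tL^6\cap L^2_t(L^2_zH^2_x\cap H^1_zH^1_x)$. Suppose that
\[
d\varphi+[b(v,\varphi)-\nu_v\Delta\varphi]\,dt=E^\varphi\,dt+\sum_k(\Psi_k\cdot\nabla\varphi+g_k^\varphi)\,dW^k,
\]
with total drift in $L^2_tL^2$ and total diffusion coefficient in $L^2_tL_2(\cU,H^1(M))$. Let $\Theta\in C^2(\R^d)$ satisfy $|\Theta''(y)|\le C(1+|y|^2)$ and $\Theta'(\varphi)=0$ on $\Gamma_l$. Then $d\int_M\Theta(\varphi)=\int_M\cD\Theta\,dt+d\cM$, where
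\[
\cD\Theta=\Theta'E^\varphi-\nu_v\sum_{i=1}^2\Theta''[\partial_i\varphi]+\frac12\sum_k\Theta''[\Psi_k\cdot\nabla\varphi+g_k^\varphi].
\]
\end{lemma}

\begin{proof}
Extend $\varphi$ by zero, mollify in space, apply the finite-dimensional It\^o formula at each point and integrate over $M$. As the mollification is removed, $\Theta'$ converges in $L^2$ and $\Theta''$ in $L^3$, at each time and boundedly in time. So all terms converge. The advection term integrates to zero by \eqref{eq:cancel}, and the Laplacian is integrated by parts.
\end{proof}

Since $\sum_k|\Psi_k|^2\le\nu/2$, every nonnegative quadratic form $Q$ satisfies
\begin{equation}\label{eq:parabolic}
-\nu_v\sum_iQ[\partial_i\varphi]+\frac12\sum_kQ[\Psi_k\cdot\nabla\varphi+g_k^\varphi]\le-\frac\nu2\sum_iQ[\partial_i\varphi]+\sum_kQ[g_k^\varphi].
\end{equation}

\subsection{Estimates for the pressure and the barotropic mode}
It\^o's formula, \eqref{eq:cancel} and \eqref{eq:sz} give
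\[
d\|U\|^2+\nu\|\nabla U\|^2\,dt\le C(1+\|U\|^2+\|f\|^2)\,dt+d\cM .
\]
By Lemma \ref{lem:gronwall}, $\sup_{[0,\tau)}\|U\|<\infty$ almost surely, and
\[
\alpha_0=(1+\|U\|^2)(1+\|U\|_V^2)+\|f\|_{H^1_zL^2_x}^2
\]
is integrable.

\begin{lemma}\label{lem:pressure}
The process $\alpha=1+\|E\|_{L^\infty_zL^2_x}^2+\big\||g|\big\|_{L^\infty_zL^{14}_x}^{7/3}$ is integrable.
\end{lemma}

\begin{proof}
Let $J=\||v||\nabla v|\|$. Integration by parts in $z$ gives $\ov{b(v,v)}=\ov{v\cdot\nabla v+v\div v}$, so $\|\ov{b(v,v)}\|\le CJ$. Together with \eqref{eq:split} and \eqref{eq:gn} for $r=14$, this yields
\begin{equation}\label{eq:Eg}
\begin{aligned}
\|E\|_{L^\infty_zL^2_x}^2&\le C(J^2+\|A\ov v\|^2+\alpha_0),\\
\big\||g|\big\|_{L^\infty_zL^{14}_x}^{7/3}&\le C\big(\|\nabla\ov v\|^{1/3}\|A\ov v\|^2+\alpha_0\big).
\end{aligned}
\end{equation}

The vertical means of $\sigma_1(U)e_k$ and $\sigma_1(\ov v,0)e_k$ differ by the mean of $h_k(v)-h_k(\ov v)$. So \eqref{eq:sx} at $(\ov v,0)$ and \eqref{eq:coeff} give $\|\nabla\ov{\sigma_1(U)}\|^2\le\nu\|A\ov v\|^2+C\alpha_0$. Averaging the velocity equation in $z$ and applying \eqref{eq:ito} with the Stokes operator, we obtain
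\begin{equation}\label{eq:vbar}
d\|\nabla\ov v\|^2+\frac\nu2\|A\ov v\|^2\,dt\le C_1(J^2+\alpha_0)\,dt+d\cM .
\end{equation}
Lemma \ref{lem:chain} with $\Theta=|v|^4$ and \eqref{eq:parabolic} give
\[
d\|v\|_4^4+2\nu J^2\,dt\le C\int_M\big(|v|^3|E|+|v|^4+|v|^2|g|^2\big)\,dt+d\cM .
\]
By H\"older's inequality and \eqref{eq:gn},
\begin{align*}
\int_M|v|^3|E|&\le\|E\|_{L^\infty_zL^2_x}\|v\|_{L^2_zL^4_x}\big\||v|^2\big\|_{L^2_zL^4_x}\le C\|E\|_{L^\infty_zL^2_x}\,\alpha_0^{1/4}\|v\|_4J^{1/2},\\
\int_M|v|^2|g|^2&\le C\|v\|_4^2\big(\|\nabla v\|\|A\ov v\|+\alpha_0\big).
\end{align*}
With \eqref{eq:Eg} and Young's inequality it follows that, for any $\eps>0$,
\[
d\|v\|_4^4+\nu J^2\,dt\le\eps\|A\ov v\|^2\,dt+C_\eps\alpha_0(1+\|v\|_4^4)\,dt+d\cM .
\]
Multiply this by $K=(C_1+1)/\nu$, take $\eps=\nu/(4K)$ and add \eqref{eq:vbar}. Lemma \ref{lem:gronwall} shows that $\|\nabla\ov v\|$ is a.s.\ bounded on $[0,\tau)$ and that $J^2+\|A\ov v\|^2$ is integrable. Now use \eqref{eq:Eg}.
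\end{proof}

\subsection{Estimate for $\|v\|_{L^q}$}
The following proposition is the main step.

\begin{proposition}\label{prop:Lq}
We have
\[
\lim_{R\to\infty}\ \limsup_{q\to\infty}\ \PP\Big(\int_0^\tau\|v\|_q^{10/3}\,ds>Rq^{4/3}\Big)=0 .
\]
\end{proposition}

\begin{proof}
Throughout, $q$ is large and the constants $c,C$ do not depend on $q$. Put
\[
\lambda=q^{7/10},\qquad\delta=q^{-3/10},\qquad\mu=\lambda\delta=q\delta^2=q^{2/5}.
\]

\textbf{Step 1}: Two small correctors.
We modify $|v|-\kappa x\cdot v$ so that the noise terms proportional to $|v|$ cancel up to a factor $\delta$. Extend $\Lambda_k,\Psi_k$ by a bounded linear operator to Lipschitz functions on $\R^2$ with a common compact support. A superscript $\delta$ denotes mollification at scale $\delta$. Define $Z$ and $Y$, independent of $z$ and starting from zero, by
\[
dZ=-\lambda Z\,dt+\sum_k\Lambda_k^\delta\,dW^k,\qquad dY=-\lambda Y\,dt+\sum_k\Psi_k^\delta\,dW^k .
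\]
By \eqref{eq:coeff}--\eqref{eq:split}, the Gaussian field $\cW=\sum_k(\Lambda_k,\Psi_k)W^k$ satisfies
\[
\E\|\cW(t)-\cW(s)\|_{W^{1,100}}^{100}\le C|t-s|^{50}.
\]
By Kolmogorov's criterion, it is a.s.\ $\frac9{20}$-H\"older continuous on $[0,t_*]$ with values in $W^{1,100}(\R^2)$. Moreover,
\[
(Z,Y)(t)=e^{-\lambda t}\cW^\delta(t)+\lambda\int_0^te^{-\lambda(t-s)}\big(\cW^\delta(t)-\cW^\delta(s)\big)\,ds,
\]
and $\|\varphi^\delta\|_{C^1}+\delta\|\varphi^\delta\|_{C^2}\le C\delta^{-1/50}\|\varphi\|_{W^{1,100}}$. So the left-hand side of
\begin{equation}\label{eq:small}
\|(Z,Y)\|_{C^1}+\delta\|(Z,Y)\|_{C^2}\le\delta
\end{equation}
is a.s.\ $O(\delta^{-1/50}\lambda^{-9/20})=o(\delta)$ as $q\to\infty$, uniformly on $[0,t_*]$. Let $\tau^q$ be the minimum of $\tau$ and the first time at which \eqref{eq:small} fails. Then $\PP(\tau^q=\tau)\to1$, and it suffices to work on $[0,\tau^q)$.

Set $X=x+Y$ and $\varphi=(v,Z,X)$. This process is of the form considered in Lemma \ref{lem:chain}. The coefficients for $v$ are given by \eqref{eq:v}, and
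\begin{align*}
E^Z&=-\lambda Z+v\cdot\nabla Z-\nu_v\Delta Z,&g_k^Z&=\Lambda_k^\delta-\Psi_k\cdot\nabla Z,\\
E^X&=v-\lambda Y+v\cdot\nabla Y-\nu_v\Delta Y,&g_k^X&=\Psi_k^\delta-\Psi_k-\Psi_k\cdot\nabla Y .
\end{align*}
By \eqref{eq:small} and the Lipschitz bounds on $\Lambda_k,\Psi_k$,
\begin{equation}\label{eq:correctors}
|E^Z|+|E^X-v|\le C(\mu+\delta|v|),\qquad|g^Z-\Lambda|+|g^X|\le C\delta .
\end{equation}

\textbf{Step 2}: The weighted speed.
Fix $\kappa=(2+2\sup_G|x|)^{-1}$, so that $\kappa|X|\le1/2$. Define
\[
\rho=\rho(v,Z,X)=|\hat v|-\kappa X\cdot\hat v,\qquad\hat v=(I-Z)v .
\]
Then $|v|/4\le\rho\le2|v|$. Primes on $\rho$ denote derivatives with respect to $(v,Z,X)$, while $\nabla\rho$ is the horizontal gradient of $\rho(\varphi)$. We claim that, where $v\ne0$,
\begin{align}
\label{eq:rhonoise}|\rho'g^\varphi|&\le C(\delta\rho+|g|),\\
\label{eq:rhodrift}\cD\rho&\le-c\rho^2+C\big(\mu\rho+|E|+|g|^2/\rho+|\nabla\rho|\big).
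\end{align}
With $\mathbf n=\hat v/|\hat v|-\kappa X$ we have
\[
\rho'(\dot v,\dot Z,\dot X)=\mathbf n\cdot\big((I-Z)\dot v-\dot Zv\big)-\kappa\,\hat v\cdot\dot X .
\]
Insert $g_k^\varphi=(\Lambda_kv+g_k,g_k^Z,g_k^X)$ and use \eqref{eq:correctors}. The two terms $\mathbf n\cdot\Lambda_kv$ cancel, which gives \eqref{eq:rhonoise}. Inserting $E^\varphi$ instead gives, for small $\delta$,
\[
\rho'E^\varphi\le-\kappa\,\hat v\cdot v+C(|E|+\mu\rho+\delta\rho^2)\le-c\rho^2+C(|E|+\mu\rho).
\]

It remains to bound the second order part of $\cD\rho$. The function $\rho$ is positively homogeneous of degree one in $v$. So $\rho_{vv}=O(1/\rho)$, the mixed second derivatives in $v$ and $(Z,X)$ are $O(1)$, and those in $(Z,X)$ alone are $O(\rho)$. The gradients of $Z,X$ and the sequences $g^Z,g^X$ are bounded. Moreover,
\[
\rho_{vv}[\zeta]=|\hat v|^{-3}\big(\hat v^\perp\cdot(I-Z)\zeta\big)^2\ge0 .
\]
By \eqref{eq:parabolic} for $Q=\rho_{vv}$, the second order part is at most
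\begin{equation}\label{eq:second}
-\frac\nu2\sum_i\rho_{vv}[\partial_iv]+C\big(|\nabla v|+\rho+|g|^2/\rho\big).
\end{equation}
Since $\mathbf n\cdot\hat v\ge|\hat v|/2$, a vector in $\R^2$ is controlled by its scalar products with $\mathbf n$ and $\hat v^\perp/|\hat v|$. Also $\mathbf n\cdot(I-Z)\partial_iv=\partial_i\rho+O(\rho)$. Hence
\[
|\partial_iv|\le C\big(|\partial_i\rho|+\rho+(\rho\,\rho_{vv}[\partial_iv])^{1/2}\big).
\]
Insert this into \eqref{eq:second} and absorb the last term by Young's inequality. This proves \eqref{eq:rhodrift}.

\textbf{Step 3}: The $q$-th power.
To stay within the scope of Lemma \ref{lem:chain}, we truncate. For $0<\eps\le1$ let
\[
\chi(s)=\frac{s}{1+\eps s},\qquad\phi(s)=\int_0^sq\chi^{q-1}\,dr .
\]
Then $\chi'=\chi^2/s^2\le1$, and so
\begin{equation}\label{eq:phi}
\chi^q\le\phi\le s^q,\qquad\phi''=q(q-1)\chi^{q-2}\chi'=\frac{(q-1)\phi'}{s(1+\eps s)} .
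\end{equation}
The function $\Theta=\phi\circ\rho$ is $C^2$, and its derivatives up to order two vanish at $v=0$. After a cut-off in $(Z,X)$ outside the range of these variables, its second derivatives grow at most linearly. So Lemma \ref{lem:chain} applies. From now on $\chi$ and $\phi$ are evaluated at $\rho$, and constants do not depend on $\eps$.

By the ordinary chain rule, \eqref{eq:parabolic} and \eqref{eq:rhonoise},
\begin{align*}
\cD\Theta&=\phi'\cD\rho+\phi''\Big(-\nu_v|\nabla\rho|^2+\frac12\sum_k(\Psi_k\cdot\nabla\rho+\rho'g_k^\varphi)^2\Big)\\
&\le\phi'\cD\rho-\frac\nu2\phi''|\nabla\rho|^2+C\phi''(\delta^2\rho^2+|g|^2).
\end{align*}
We insert \eqref{eq:rhodrift} and use the following consequences of \eqref{eq:phi}:
\begin{gather*}
\phi''\delta^2\rho^2\le\mu\rho\phi',\qquad\phi''+\phi'/\rho\le q^2\chi^{q-2},\qquad\phi''|\nabla\rho|^2\ge2|\nabla\chi^{q/2}|^2,\\
C\phi'|\nabla\rho|\le\frac\nu4\phi''|\nabla\rho|^2+\frac{C'}q\phi'(\rho+\rho^2).
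\end{gather*}
For large $q$ this gives
\[
\cD\Theta\le-\frac\nu2|\nabla\chi^{q/2}|^2+q\chi^{q-1}\big(-c\rho^2+C\mu\rho+C|E|\big)+Cq^2\chi^{q-2}|g|^2 .
\]
By Young's inequality, $C\mu\rho\le\frac c2\rho^2+C'\mu^{10/3}\rho^{-4/3}$. Since $\rho\ge\chi$ and $\mu^{10/3}=q^{4/3}$, we conclude that
\begin{multline}\label{eq:pointwise}
\cD\Theta+\frac\nu2|\nabla\chi^{q/2}|^2+cq\chi^{q+1}\\
\le C\big(q^{7/3}\chi^{q-7/3}+q|E|\chi^{q-1}+q^2|g|^2\chi^{q-2}\big).
\end{multline}

\textbf{Step 4}: Integration.
Let $m=(1+\int_M\Theta)^{1/q}$ and $\psi=\chi^{q/2}+m^{q/2}$. Then $\|\psi\|^2\le Cm^q$, $\nabla\psi=\nabla\chi^{q/2}$, and $\chi^{q-j}\le m^{-j}\psi^2$ for $0\le j\le q$. Integrate \eqref{eq:pointwise} over $M$. Apply \eqref{eq:potential} to $\psi$, once with $Q=Cq|E|/m$ and $p=2$, and once with $Q=Cq^2|g|^2/m^2$ and $p=7$. The gradient terms are absorbed, and
\[
d(m^q)+cq\|\chi\|_{q+1}^{q+1}\,dt\le C\alpha\big(1+(q/m)^{7/3}\big)m^q\,dt+d\cM .
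\]
The function $y\mapsto y^{7/(3q)}$ is increasing and concave, so It\^o's formula gives
\[
d(m^{7/3})+c\,m^{7/3-q}\|\chi\|_{q+1}^{q+1}\,dt\le C\alpha\big(m^{7/3}+q^{4/3}\big)\,dt+d\cM .
\]
Here $m(0)\le C(1+\|v_0\|_\infty)$, and $\alpha$ is integrable by Lemma \ref{lem:pressure}. By Lemma \ref{lem:gronwall}, the random variables
\[
q^{-4/3}\Big(\sup_{[0,\tau^q)}m^{7/3}+\int_0^{\tau^q}m^{7/3-q}\|\chi\|_{q+1}^{q+1}\,ds\Big)
\]
are bounded in probability, uniformly in $q$ and $\eps$. As $\eps\downarrow0$ we have $\chi\uparrow\rho$ and $m^q\uparrow1+\|\rho\|_q^q$. By Fatou's lemma, the same tail bounds hold for $\eps=0$. In that case, whenever $1\le\|\rho\|_q<\infty$, H\"older's inequality gives
\[
m^{7/3-q}\|\rho\|_{q+1}^{q+1}\ge\tfrac12|M|^{-1/q}\|\rho\|_q^{10/3}.
\]
Since $|v|\le4\rho$, the proposition follows.
\end{proof}

\subsection{Higher order estimates}
Write $u=\partial_zv$. We apply \eqref{eq:ito} with $S=-\partial_z^2$, under Neumann conditions for $v$ and Dirichlet conditions for $T$. Since $U\in\cV$ and $f\in\cZ$ at almost every time, we may integrate by parts without boundary terms. For $\varphi\in\{v,T\}$ this gives $\langle\Delta\varphi,S\varphi\rangle=-\|\nabla\varphi_z\|^2$ and, by \eqref{eq:cancel},
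\begin{equation}\label{eq:stretch}
\langle b(v,\varphi),S\varphi\rangle=\langle u\cdot\nabla\varphi-(\div v)\varphi_z,\varphi_z\rangle .
\end{equation}

\begin{lemma}\label{lem:dzv}
Almost surely, $\sup_{[0,\tau)}\|u\|^2+\int_0^\tau\|\nabla u\|^2\,ds<\infty$.
\end{lemma}

\begin{proof}
For $\varphi=v$, integration by parts in $x$ bounds \eqref{eq:stretch} in modulus by $C\int_M|v||u||\nabla u|$. We use Young's inequality and \eqref{eq:potential} with $Q=|v|^2$ and $p=7$. The noise is bounded by \eqref{eq:sz} at $(v,0)$, because $\sigma_1$ does not depend on $T$. Since $\partial_zE=\partial_zf_v-\beta\nabla T$, we obtain
\begin{gather*}
d\|u\|^2+\nu\|\nabla u\|^2\,dt\le\big(a_1\|u\|^2+C\alpha_0\big)\,dt+d\cM,\\
a_1=C\big(1+\|v\|_{L^\infty_zL^{14}_x}^{7/3}\big).
\end{gather*}
Let $\theta_q$ be the minimum of $\tau$ and the first time at which $\|v\|_{H^1_zL^2_x}\ge e^q$. By \eqref{eq:slice} and H\"older's inequality,
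\[
\int_0^{\theta_q}a_1\,ds\le C_{t_*}\Big(1+\int_0^\tau\|v\|_q^{10/3}\,ds\Big)^{7/10}.
\]
Since $\frac43\cdot\frac7{10}=\frac{14}{15}<1$, Proposition \ref{prop:Lq} shows that $\PP(\int_0^{\theta_q}a_1>q/2)\to0$. Apply Lemma \ref{lem:gronwall} up to $\theta_q$ with $K=q/2$, $L=q$ and $R=e^q$. With probability tending to one as $q\to\infty$,
\[
\sup_{s\le\theta_q,\ s<\xi}\|u(s)\|^2+\nu\int_0^{\theta_q}\|\nabla u\|^2\,ds\le e^q\qquad\text{and}\qquad\sup_{[0,\tau)}\|v\|^2\le e^q .
\]
On this event $\|v\|_{H^1_zL^2_x}\le2e^{q/2}<e^q$ up to time $\theta_q$. By continuity $\theta_q=\tau$, and the quantity in the lemma is finite.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
By Lemma \ref{lem:dzv} and \eqref{eq:Y}, $\|v\|_\cY^4$ is integrable. Since $T=0$ on $\Gamma_b$, we have $\|\nabla T\|_{L^\infty_zL^2_x}\le C\|\nabla T_z\|$. For $\varphi=T$, integrate the second term of \eqref{eq:stretch} by parts in $x$. This gives
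\begin{align*}
|\langle b(v,T),ST\rangle|&\le C\big(\|u\|_{L^2_zL^4_x}\|\nabla T\|_{L^\infty_zL^2_x}+\|v\|_{L^\infty_zL^4_x}\|\nabla T_z\|\big)\|T_z\|_{L^2_zL^4_x}\\
&\le C\|v\|_\cY\|\nabla T_z\|\|T_z\|_{L^2_zL^4_x}.
\end{align*}
With \eqref{eq:gn}, \eqref{eq:sz} and Young's inequality we find
\begin{multline*}
d\|T_z\|^2+\nu\|\nabla T_z\|^2\,dt\\
\le C(1+\|v\|_\cY^4)\|T_z\|^2\,dt+C\big(\alpha_0+\|u\|^2+\|\nabla u\|^2\big)\,dt+d\cM .
\end{multline*}
By Lemma \ref{lem:gronwall} and \eqref{eq:Y}, $\|T\|_\cY^4$ is integrable too. Thus $\int_0^{\xi\wedge t_*}\|U\|_\cY^4\,ds<\infty$ almost surely, and \eqref{eq:criterion} gives $\xi>t_*$ almost surely. Since $t_*$ was arbitrary, $\xi=\infty$.\qed

\appendix

\section{An auxiliary result}

The next lemma shows that \eqref{eq:split} is no restriction for noise that acts pointwise. Its two hypotheses are those placed on $h_k$ in \cite[Section 2.4]{SS}, where the range of $v$ and $q$ is left implicit.

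\begin{lemma}\label{lem:pointwise}
Let $h_k(v)=H_k(x,z,\ov v,\tilde v)$ with $H_k=H_k(x,z,a,y)\in C^1(\ov M\times\R^2\times\R^2)$. Suppose that for all $v\in C^\infty(\ov M)^2$ with $\div\ov v=0$ we have $\div\ov{h_k(v)}=0$ and
\[
\sum_k\|Dh_k(v)\|_q^2\le C\big(1+\|v\|_q^2+\|Dv\|_q^2\big),\qquad D\in\{1,\nabla\},
\]
with $C$ independent of $q\in[2,\infty)$. Then \eqref{eq:split} holds.
\end{lemma}

\begin{proof}
The bound extends to $q=\infty$. Let $x_0\in G$, let $S$ be a matrix and let $\psi(z)\not\equiv0$ be smooth with mean zero. Adding $\psi(z)S(x-x_0)$ to $v$ changes $\div\ov{h_k(v)}(x_0)$ by the vertical mean of $\psi\operatorname{tr}(\partial_yH_k\,S)$. Hence $\partial_yH_k(x_0,z,\ov v(x_0),\tilde v(x_0,z))$ does not depend on $z$. The values of $\tilde v$ at two different heights are arbitrary, so $\partial_yH_k$ depends on neither $z$ nor $y$. Thus
\[
h_k(v)=\Lambda_k(x,\ov v)\tilde v+H_k(x,z,\ov v,0).
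\]

Next take $\tilde v=s\psi(z)e$ with $e\in\R^2$ and let $s\to\infty$. The growth bound gives $\sum_k\|\Lambda_k(\cdot,\ov v)\|_{W^{1,\infty}}^2\le C$, uniformly in $\ov v$. Choosing $\ov v=a+S(x-x_0)$ with $S$ traceless and large shows that $\partial_a\Lambda_k=0$.

Finally, constant fields $v$ give $|H(x,z,a,0)|\le C(1+|a|)$. So $r_k(v)=H_k(x,z,\ov v,0)-\Lambda_k\ov v$ satisfies $|r(v)|\le C(1+|\ov v|)$, which implies \eqref{eq:split}.
\end{proof}

\end{document}
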